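\documentclass[a4paper,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.3cm]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\avg}[2]{\langle #1\rangle_{#2}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Elementary stability for the Pr\'ekopa--Leindler inequality]{An elementary proof of quantitative stability for the Pr\'ekopa--Leindler inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of B\"or\"oczky, Figalli and Ramos that measurable functions on $\R^n$ which almost attain equality in the Pr\'ekopa--Leindler inequality are close to translates of multiples of one log-concave function. The constants are computable, and the exponent depends only on the dimension. No stability result for the Brunn--Minkowski inequality or for log-concave functions is used.
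\end{abstract}

\maketitle

\section{Introduction}

\subsection{The Brunn--Minkowski inequality and its functional form}
Let $|A|$ be the Lebesgue measure of $A\subset\R^n$, and let $\lambda\in(0,1)$. In its multiplicative form, the Brunn--Minkowski inequality says that $|C|\geq|A|^{1-\lambda}|B|^\lambda$ for measurable sets with $(1-\lambda)A+\lambda B\subset C$. To state its functional version, call a triple of measurable functions $f,g,h:\R^n\to[0,\infty)$ \emph{admissible} if
\begin{equation}\label{eq:adm}
h((1-\lambda)x+\lambda y)\geq f(x)^{1-\lambda}g(y)^\lambda\qquad\forall\,x,y\in\R^n.
\end{equation}

\begin{theorem}[Pr\'ekopa, Leindler \cite{Pre,Lei}]\label{thm:PL}
Every admissible triple satisfies
\[
\int_{\R^n}h\geq\left(\int_{\R^n}f\right)^{1-\lambda}\left(\int_{\R^n}g\right)^\lambda.
\]
\end{theorem}

A function $\ell\geq0$ is \emph{log-concave} if $\log\ell:\R^n\to[-\infty,\infty)$ is concave. Dubuc \cite{Dub} showed that if equality holds with positive finite integrals, then $f,g,h$ agree almost everywhere with translates of multiples of a single log-concave function. See Gardner \cite{Gar} for background.

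\subsection{Stability results}
A stability estimate bounds the distance to these equality cases in terms of the relative error $\eps$ in the inequality.

\subsubsection{Sets}
For convex sets, the Brunn--Minkowski inequality is stable with the optimal rate $\eps^{1/2}$, by Figalli, Maggi, Pratelli \cite{FMP}. For arbitrary measurable sets in all dimensions, a power of $\eps$ was first obtained by Figalli, Jerison \cite{FJ}, and the optimal power by Figalli, van Hintum, Tiba \cite{FHT1,FHT2}.

\subsubsection{Functions}
Stability of Theorem~\ref{thm:PL} among log-concave functions is due to Ball, B\"or\"oczky \cite{BB} and B\"or\"oczky, De \cite{BD}; see Figalli, Ramos \cite{FR} for improved exponents. Arbitrary measurable functions were first treated by B\"or\"oczky, Figalli, Ramos \cite{BFR}, who settle the case $n=1$ and then apply \cite{FJ} in $\R^{n+1}$. Figalli, van Hintum, Tiba \cite{FHT3} reached the optimal bound $C_{n,\lambda}\eps^{1/2}$. Recently Machado, Ramos \cite{MR} found a simpler route to the optimal bound on the distance between $f$ and $g$, by matching level sets through a transport of heights.

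For general functions, each of \cite{BFR,FHT3,MR} takes as an input the stability of the Brunn--Minkowski inequality for arbitrary measurable sets, which is itself a long and difficult theorem. We prove the main theorem of \cite{BFR} without that input, in the following form.

\begin{theorem}\label{thm:main}
For each $n\geq1$ there is a computable constant $\Theta_n$ with the following property. Let $\tau\in(0,\frac12]$, $\lambda\in[\tau,1-\tau]$ and $\eps>0$. Let $(f,g,h)$ be an admissible triple such that $f$ and $g$ have positive finite integrals and
\[
\int_{\R^n}h\leq(1+\eps)\left(\int_{\R^n}f\right)^{1-\lambda}\left(\int_{\R^n}g\right)^\lambda.
\]
Set $a=\int g/\int f$. Then some log-concave function $\tilde h$ and some $w\in\R^n$ satisfy
\begin{equation}\label{eq:main}
\|h-\tilde h\|_1+\|a^\lambda f-\tilde h(\cdot+\lambda w)\|_1+\|a^{\lambda-1}g-\tilde h(\cdot+(\lambda-1)w)\|_1
<\frac{\eps^{\frac1{10n+17}}}{\tau^{\Theta_n}}\int_{\R^n}h.
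\end{equation}
\end{theorem}

\begin{remark}
In \cite{BFR}, the bound \eqref{eq:main} is proved for $\eps<e^{-M_n(\tau)}$, with an exponent $Q_n(\tau)$ that tends to zero with $\tau$ and is doubly exponentially small in $n$. Theorem~\ref{thm:main} gives that statement with $Q_n(\tau)=1/(10n+17)$ and no restriction on $\eps$. It does not give the optimal exponent $\frac12$ of \cite{FHT3}.
\end{remark}

\begin{remark}
Stability for sets is a consequence of the proof. If $f,g,h$ are the indicator functions of $A,B,C$ with $|A|=|B|$, then $K=\{\tilde h>\frac12\}$ is convex and $|C\Delta K|\leq2\|h-\tilde h\|_1$. In the same way, $A$ and $B$ are close to translates of $K$. This is the result of \cite{FJ} without the requirement that these translates contain $A$ and $B$.
\end{remark}

Besides Theorem~\ref{thm:PL} and basic measure theory, we use only the following classical fact.

\begin{theorem}[John \cite{John}]\label{thm:John}
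Every compact convex set $D\subset\R^n$ of positive measure contains an ellipsoid whose dilate by the factor $n$ about its center contains $D$.
\end{theorem}

\subsection{Outline of the proof of Theorem~\ref{thm:main}}
We first prove the theorem for mollifications of $f,g,h$, and then show that mollifying has changed little. There are four ingredients.

\begin{enumerate}
\item In suitable coordinates $f$ and $g$ have exponential tails, up to a small error. Hence we can restrict them to a ball of radius $4\tau^{-1}\log(1/\eps)$.

\item The transport proof of Theorem~\ref{thm:PL} provides random vectors $X,Y$ with densities $f,g$. Applying Theorem~\ref{thm:PL} again, after multiplying the triple by $e^{\theta\cdot x}$, shows that $X-Y$ is almost constant. So, after a translation, the three mollified functions are uniformly close.

\item The mollification of $f$ therefore satisfies \eqref{eq:adm} in all three roles, up to a small pointwise error. Iterating this inequality shows that it is close to a log-concave function $\ell$.

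\item On a typical small ball, $\ell$ is almost constant, and so are the local averages of $f,g,h$. A continuity argument for sumsets shows that $f$ and $g$ can then exceed these averages only slightly. Thus $f$ and $g$ lie essentially below $\ell$, and comparing integrals finishes the proof.
\end{enumerate}

Items (1) and (2) are proved in Section~\ref{sec:tails}, item (3) in Section~\ref{sec:lip}, and item (4) in Section~\ref{sec:local}. These sections are independent of each other, and Section~\ref{sec:general} combines them.

Throughout, $\tau\in(0,\frac12]$ and $\lambda\in[\tau,1-\tau]$. We write $B(x,r)$ for a closed ball, $B_r=B(0,r)$, $\chi_S$ for an indicator function, and $\avg{\varphi}{W}=|W|^{-1}\int_W\varphi$. Setting $f$ and $g$ to zero on null sets preserves \eqref{eq:adm}, so we always take these two functions to be Borel.

\section{Tail and transport estimates in the case of almost equality}\label{sec:tails}

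In this section $(f,g,h)$ is an admissible triple with
\begin{equation}\label{eq:norm}
\int f=\int g=1,\qquad\int h\leq1+\eps.
\end{equation}
The first lemma adapts Borell's proof \cite{Bor} that log-concave measures have exponential tails.

\begin{lemma}\label{lem:tails}
Suppose that $0<\eps\leq\tau/12$, $\int_{B_1}f\geq\frac34$ and $\int_{B_1}g\geq\frac34$. Then, for $R=\frac4\tau\log\frac1\eps$, each of $f,g$ has integral at most $3\eps/\tau$ outside $B_R$.
\end{lemma}

\begin{proof}
For $t\geq2$ let
\[
m(t)=\max\left\{\int_{|x|>t-1}f,\ \int_{|x|>t-1}g\right\}\leq\frac14.
\]
Theorem~\ref{thm:PL}, applied to the restrictions to $B_{t-1}$, gives $\int_{B_{t-1}}h\geq1-m(t)$. Hence $\int_{|z|>t-1}h\leq m(t)+\eps$.

Let $t\geq2/\tau$. Put $\mu=1-\lambda$ if the maximum defining $m(t)$ is attained by $f$, and $\mu=\lambda$ otherwise. If $|x|>t-1$ and $|y|\leq1$, then $|\mu x+(1-\mu)y|>\mu t-1$. Restrict the function attaining the maximum to $\R^n\setminus B_{t-1}$, and the other one to $B_1$. Theorem~\ref{thm:PL} then yields
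\begin{equation}\label{eq:rec}
m(t)^\mu\left(\tfrac34\right)^{1-\mu}\leq\int_{|z|>\mu t-1}h\leq m(\mu t)+\eps.
\end{equation}

Let $b(t)=\frac12e^{-\tau t/4}$, and define $t_*\in[2,R]$ by $b(t_*)=3\eps/\tau$. It suffices to show that $m\leq b$ on $[2,t_*]$. On $[2,2/\tau]$ this holds because $b\geq\frac14$ there. Suppose that $2/\tau<t\leq t_*$ and that $m\leq b$ on $[2,(1-\tau)t]$. If $m(t)>b(t)$, then \eqref{eq:rec} gives
\[
b(\mu t)+\eps>b(t)^\mu\left(\tfrac34\right)^{1-\mu}=b(\mu t)\left(\tfrac32\right)^{1-\mu}\geq b(\mu t)\left(1+\tfrac\tau3\right),
\]
contradicting $b(\mu t)\geq3\eps/\tau$. So the bound extends to $[2,t_*]$ in finitely many steps.
\end{proof}

The next lemma is the standard transport proof of Theorem~\ref{thm:PL}, with the coupling of Knothe \cite{Kno}. We include it for completeness.

\begin{lemma}\label{lem:coupling}
There are random vectors $X,Y$ with densities $f,g$ such that, for $Z=(1-\lambda)X+\lambda Y$,
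\[
h(z)\,dz=\operatorname{law}(Z)+\nu,
\]
where $\nu$ is a nonnegative measure of mass at most $\eps$.
\end{lemma}

\begin{proof}
We show by induction on $n$ that any two Borel probability densities $f,g$ have a coupling $(X,Y)$ with
\begin{equation}\label{eq:knothe}
\E\,\frac{\varphi(Z)}{f(X)^{1-\lambda}g(Y)^\lambda}\leq\int\varphi\qquad\text{for all Borel }\varphi:\R^n\to[0,\infty].
\end{equation}
Given a Borel set $S$, choose $\varphi\geq h\chi_S$ with equality almost everywhere. Then \eqref{eq:knothe} and \eqref{eq:adm} give $\mathbb P(Z\in S)\leq\int_Sh$, which is the lemma.

For $n=1$, let $X,Y:(0,1)\to\R$ be the nondecreasing quantile functions of $f,g$. For almost every $t$, the point $X(t)$ is a Lebesgue point of $f$, and differentiating $\int_{-\infty}^{X(t)}f=t$ gives $f(X)X'=1$. Likewise $g(Y)Y'=1$. Since $(X')^{1-\lambda}(Y')^\lambda\leq Z'$ and $Z$ is monotone, the left side of \eqref{eq:knothe} is at most $\int_0^1\varphi(Z)Z'\leq\int\varphi$.

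For $n\geq2$, let $\bar f,\bar g,\bar\varphi$ be the integrals of $f,g,\varphi$ in the last variable. Choose the first $n-1$ coordinates $(\bar X,\bar Y)$ by the inductive hypothesis for $\bar f,\bar g$. Conditionally on them, choose the last coordinates by the one-dimensional construction for $f(\bar X,\cdot)/\bar f(\bar X)$ and $g(\bar Y,\cdot)/\bar g(\bar Y)$. The conditional expectation of the fraction in \eqref{eq:knothe} is then at most
\[
\frac{\bar\varphi((1-\lambda)\bar X+\lambda\bar Y)}{\bar f(\bar X)^{1-\lambda}\bar g(\bar Y)^\lambda},
\]
whose expectation is at most $\int\bar\varphi=\int\varphi$.
\end{proof}

We now bound $X-Y$. For convex bodies and log-concave functions, transportation estimates were obtained by Eldan, Klartag \cite{EK} and Eldan \cite{Eld}; here only bounded support is needed. The device of applying Theorem~\ref{thm:PL} to a perturbed triple is familiar from Bobkov, Ledoux \cite{BL}.

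\begin{prop}\label{prop:tilt}
If $f,g,h$ vanish outside a ball $B_R$, and $f,g$ have the same barycenter, then the coupling of Lemma~\ref{lem:coupling} satisfies
\[
\E|X-Y|^2\leq4e^4nR^2\,\frac\eps\tau.
\]
\end{prop}

\begin{proof}
Fix $\theta\in\R^n$ with $|\theta|=1/R$. The numbers $p=\log\E e^{\theta\cdot X}$ and $q=\log\E e^{\theta\cdot Y}$ lie in $[-1,1]$. So $U=\theta\cdot X-p$ and $V=\theta\cdot Y-q$ lie in $[-2,2]$, and $\E e^U=\E e^V=1$. The triple
\[
f(x)e^{\theta\cdot x-p},\qquad g(y)e^{\theta\cdot y-q},\qquad h(z)e^{\theta\cdot z-(1-\lambda)p-\lambda q}
\]
is admissible, and its first two members have integral one. By Theorem~\ref{thm:PL} and Lemma~\ref{lem:coupling},
\[
1\leq\int h(z)e^{\theta\cdot z-(1-\lambda)p-\lambda q}\,dz\leq\E e^{(1-\lambda)U+\lambda V}+e^2\eps.
\]
The exponential has second derivative at least $e^{-2}$ on $[-2,2]$, and $\lambda(1-\lambda)\geq\tau/2$. Therefore
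\[
e^{(1-\lambda)U+\lambda V}\leq(1-\lambda)e^U+\lambda e^V-\frac\tau{4e^2}(U-V)^2.
\]
Taking expectations, we get $\E(U-V)^2\leq4e^4\eps/\tau$. Since $\E X=\E Y$, the variance of $U-V$ equals $\E(\theta\cdot(X-Y))^2$, which thus obeys the same bound. Summing over $n$ orthogonal choices of $\theta$ proves the proposition.
\end{proof}

\section{The case of a single Lipschitz function}\label{sec:lip}

The following is a variant of the theorem of Hyers, Ulam \cite{HU} on approximately convex functions. The variance argument is the one used by Cassels \cite{Cas} to compare a sum of sets with its convex hull.

\begin{lemma}\label{lem:hull}
Let $u:\R^n\to[0,\infty)$ be $L$-Lipschitz and vanish outside $B_R$. Let $\sigma,\delta>0$, and assume that
\begin{equation}\label{eq:approx}
u((1-\lambda)x+\lambda y)\geq e^{-\delta}u(x)^{1-\lambda}u(y)^\lambda\qquad\text{whenever }u(x),u(y)\geq\sigma/2.
\end{equation}
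Let $D$ be the convex hull of $S=\{u\geq\sigma\}$. Then there is a log-concave function $\ell$, vanishing outside $D$, such that for every integer $k\geq0$ with $k\delta\leq\log2$,
\[
\max\{u,\sigma\}\leq\ell\leq e^{k\delta}\left(u+LR(1-\tau)^{k/2}\right)\qquad\text{on }D.
\]
\end{lemma}

\begin{proof}
For $z\in D$, let $\log\ell(z)$ be the supremum of $\E\log u(X_0)$ over all random vectors $X_0$ with mean $z$ that take finitely many values, all in $S$. Mixing the laws of two such vectors shows that $\log\ell$ is concave. Clearly $\ell\geq\sigma$ on $D$ and $\ell\geq u$ on $S$, which gives the lower bound.

Given such an $X_0$, define $X_{j+1}=(1-\lambda)X_j+\lambda X_j'$, where $X_j'$ is an independent copy of $X_j$. Since $e^{-k\delta}\geq\frac12$, induction using \eqref{eq:approx} shows that
\[
u(X_j)\geq e^{-j\delta}\sigma,\qquad\E\log u(X_j)\geq\E\log u(X_0)-j\delta\qquad(0\leq j\leq k).
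\]
Each step preserves the mean and multiplies the variance by $(1-\lambda)^2+\lambda^2\leq1-\tau$. Hence $\E|X_k-z|\leq R(1-\tau)^{k/2}$, and Jensen's inequality gives
\[
\exp\big(\E\log u(X_0)-k\delta\big)\leq\E u(X_k)\leq u(z)+LR(1-\tau)^{k/2}.
\]
Now take the supremum over $X_0$.
\end{proof}

\section{The case of functions with almost constant averages}\label{sec:local}

In this section we rule out oscillations at small scales. We begin with sets: if two evenly distributed sets have almost the same density as their Minkowski combination, then this density is almost one. This is a weak local form of Kneser's inequality for connected groups \cite{Kne}. The proof rests on a gap in the values of an autocorrelation, an idea known from Freiman's theorem on sets of doubling less than $3/2$; see \cite{Fre,BGT}.

\begin{lemma}\label{lem:sets}
Let $\alpha>0$ and $0<\kappa\leq2^{-n-2}$. Let $F,G,H\subset B_1$ be measurable sets with $(1-\lambda)F+\lambda G\subset H$. Assume that every ball $W\subset B_1$ of radius at least $\tau/3$ satisfies
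\[
\min\{|F\cap W|,|G\cap W|\}\geq(1-\kappa)\alpha|W|,\qquad|H\cap W|\leq\alpha|W|.
\]
Then $\alpha\geq1-\kappa$.
\end{lemma}

\begin{proof}
Put $\varrho=\tau/3$, fix $y\in G\cap B_\varrho$, and let $F'=(1-\lambda)F+\lambda y\subset H$. The hypothesis for $F$ in the ball $(B_{2\varrho}-\lambda y)/(1-\lambda)\subset B_1$ gives $|F'\cap B_{2\varrho}|\geq(1-\kappa)\alpha|B_{2\varrho}|$. Hence $N=(H\cap B_{2\varrho})\setminus F'$ satisfies
\begin{equation}\label{eq:N}
|N|\leq\kappa\alpha|B_{2\varrho}|\leq\tfrac14\alpha|B_\varrho|.
\end{equation}
Consider the continuous function
\[
\Omega(\xi)=\frac{|B_\varrho\cap H\cap(H-\xi)|}{\alpha|B_\varrho|},\qquad\xi\in B_\varrho.
\]
We claim that
\begin{equation}\label{eq:gap}
\text{if some }z\in B_\varrho\text{ satisfies }z,z+\xi\in F',\text{ then }\Omega(\xi)\geq1-\kappa.
\end{equation}
Indeed, $F'+\lambda(G-y)\subset H$, so both $G'=z+\lambda(G-y)$ and $G'+\xi$ lie in $H$. The hypothesis for $G$ in the ball $y+(B_\varrho-z)/\lambda\subset B_1$ gives $|G'\cap B_\varrho|\geq(1-\kappa)\alpha|B_\varrho|$, proving the claim.

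Since $F$ meets $B_\varrho$, so does $F'$, and \eqref{eq:gap} applies to $\xi=0$. It also applies whenever $\Omega(\xi)>\frac12$, because then, by \eqref{eq:N}, the set $B_\varrho\cap H\cap(H-\xi)$ has a point $z$ outside $N\cup(N-\xi)$. Thus $\Omega(0)\geq1-\kappa$, and $\Omega$ takes no value in $(\frac12,1-\kappa)$. By continuity, $\Omega\geq1-\kappa$ on all of $B_\varrho$. Averaging in $\xi$, we conclude that
\[
1-\kappa\leq\frac1{\alpha|B_\varrho|^2}\int_{H\cap B_\varrho}|H\cap B(z,\varrho)|\,dz\leq\alpha.\qedhere
\]
\end{proof}

To pass to functions, we use one level set, taken just below the supremum. The comparison of suprema in the proof is a local analogue of one in \cite[Section~2]{BFR}.

\begin{prop}\label{prop:local}
Let $(f,g,h)$ be admissible and $0<\eta\leq2^{-n-5}\tau^2$. Assume that the averages of $f,g,h$ over every ball $W\subset B_1$ of radius at least $\tau^2/3$ lie in $[e^{-\eta^2},e^{\eta^2}]$. Then
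\[
f,g\leq1+12\eta/\tau^2\qquad\text{on }B_1.
\]
\end{prop}

\begin{proof}
Let $M_f,M_g$ be the suprema of $f,g$ on $B_1$, and let $M$ be the larger one. Let $W\subset B_1$ be any ball of radius at least $\tau/3$. For $x\in B_1$, the ball $(1-\lambda)x+\lambda W\subset B_1$ has radius at least $\tau^2/3$. Average \eqref{eq:adm} over $y\in W$ and take the supremum over $x\in B_1$. This and the symmetric argument give
\begin{equation}\label{eq:sup}
M_f^{1-\lambda}\avg{g^\lambda}{W}\leq e^{\eta^2},\qquad M_g^\lambda\avg{f^{1-\lambda}}{W}\leq e^{\eta^2}.
\end{equation}
In particular $M<\infty$. As $g^\lambda\geq M_g^{\lambda-1}g$ on $B_1$, the first inequality gives $(M_f/M_g)^{1-\lambda}\leq e^{2\eta^2}$. Likewise $(M_g/M_f)^\lambda\leq e^{2\eta^2}$. So $M\leq e^{2\eta^2/\tau}\min\{M_f,M_g\}$, and \eqref{eq:sup} implies
\begin{equation}\label{eq:sup2}
\avg{M^{1-\lambda}g^\lambda}{W}\leq e^{3\eta^2/\tau},\qquad\avg{M^\lambda f^{1-\lambda}}{W}\leq e^{3\eta^2/\tau}.
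\end{equation}

Let $F,G,H$ be the subsets of $B_1$ on which $f,g,h$, respectively, exceed $e^{-\eta}M$. Then $(1-\lambda)F+\lambda G\subset H$. The function $M^\lambda f^{1-\lambda}$ is at least $f$ on $F$, and at least $(1+\tau\eta)f$ on $B_1\setminus F$. By \eqref{eq:sup2},
\[
\tau\eta\,\avg{f\chi_{B_1\setminus F}}{W}\leq e^{3\eta^2/\tau}-e^{-\eta^2}\leq4\eta^2/\tau,
\]
and therefore
\[
M\,\frac{|F\cap W|}{|W|}\geq\avg{f\chi_F}{W}\geq1-\frac{5\eta}{\tau^2}.
\]
The same bound holds for $G$, while Markov's inequality gives $M|H\cap W|\leq e^{2\eta}|W|$. So Lemma~\ref{lem:sets} applies with $\alpha=e^{2\eta}/M$ and $\kappa=6\eta/\tau^2$. It yields $M\leq e^{2\eta}/(1-\kappa)\leq1+2\kappa$.
\end{proof}

\section{The general case}\label{sec:general}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Dividing $f,g,h$ by $\int f$, $\int g$ and $(\int f)^{1-\lambda}(\int g)^\lambda$, respectively, we may assume \eqref{eq:norm}. Then $a=1$ and $\int h\geq1$. For an invertible linear map $T$ and $x_0,y_0\in\R^n$, we may also replace the triple by
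\begin{equation}\label{eq:sym}
|\det T|\,\Big(f(T\cdot+x_0),\ g(T\cdot+y_0),\ h\big(T\cdot+(1-\lambda)x_0+\lambda y_0\big)\Big).
\end{equation}
Indeed, the hypotheses are preserved, and the conclusion for \eqref{eq:sym} with a vector $w$ gives the conclusion for $(f,g,h)$ with the vector $Tw+y_0-x_0$.

Any log-concave probability density $\tilde h$ makes the left side of \eqref{eq:main} at most $6\int h$. Taking $\Theta_n\geq5$, we may thus assume that $\eps\leq1/e$. Set
\[
\Lambda=\frac1\tau\log\frac1\eps\geq2,\qquad\beta=\eps^{\frac1{10n+16}}.
\]
We write $A\lesssim A'$, or $A=O(A')$, if $|A|\leq\Lambda^{C_n}A'$ for a computable constant $C_n$ depending only on $n$. This notation absorbs dimensional constants and fixed powers of $1/\tau$ and $\log(1/\eps)$.

It suffices to make the left side of \eqref{eq:main} $O(\beta)$. Indeed, $\Lambda^{C_n}\beta\leq C_n'\tau^{-C_n}\eps^{1/(10n+17)}$ with $C_n'$ computable, and $C_n'$ is less than a fixed power of $1/\tau\geq2$. By the trivial bound above, we may also assume that $\beta\leq\Lambda^{-N_n}$, for a computable $N_n$ of our choice. The implicit constants below do not depend on $N_n$. We choose it so large that each of the finitely many $O(\beta)$ terms is as small as its use requires.

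\medskip
\noindent\textbf{$\bullet$ Step 1: Choice of coordinates and truncation.}
Call a set $K$ \emph{heavy} if $\int_{K+x}f\geq\frac34$ and $\int_{K+y}g\geq\frac34$ for some $x,y\in\R^n$. Large balls are heavy. Since $f$ is integrable, the volumes of heavy ellipsoids have a positive infimum. Pick a heavy ellipsoid whose volume is at most twice this infimum, and use \eqref{eq:sym} to map its two relevant translates to $B_1$. Then $\int_{B_1}f,\int_{B_1}g\geq\frac34$, and
\begin{equation}\label{eq:heavy}
\text{every heavy ellipsoid has volume at least }|B_1|/2.
\end{equation}

Let $R=4\Lambda$. By Lemma~\ref{lem:tails}, the numbers $p=\int_{B_R}f$ and $q=\int_{B_R}g$ are $1-O(\eps)$. The triple
\[
(f_0,g_0,h_0)=\chi_{B_R}\left(\frac fp,\ \frac gq,\ \frac h{p^{1-\lambda}q^\lambda}\right)
\]
is admissible, and
\begin{equation}\label{eq:trunc}
\int f_0=\int g_0=1,\qquad\int h_0=1+O(\eps),\qquad\|f-f_0\|_1+\|g-g_0\|_1\lesssim\eps.
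\end{equation}
Translate both triples together as in \eqref{eq:sym}, so that $f_0$ and $g_0$ have barycenter $0$. This preserves \eqref{eq:heavy} and \eqref{eq:trunc}, and now $f_0,g_0,h_0$ vanish outside $B_{2R}$.

\medskip
\noindent\textbf{$\bullet$ Step 2: Construction of the log-concave function.}
Let $r=\beta^5$, and let $\psi$ be the probability density proportional to $(r-|x|)_+$. It is log-concave, is bounded by $O(r^{-n})$, and has Lipschitz constant $L\lesssim r^{-n-1}$. The functions
\[
f_1=f_0*\psi,\qquad g_1=g_0*\psi,\qquad h_1=h_0*\psi
\]
vanish outside $B_{3R}$. They form an admissible triple, as one sees by applying Theorem~\ref{thm:PL} to $f_0\,\psi(x-\cdot)$, $g_0\,\psi(y-\cdot)$ and $h_0\,\psi((1-\lambda)x+\lambda y-\cdot)$.

Apply Lemma~\ref{lem:coupling} to $(f_0,g_0,h_0)$. Then
\[
f_1=\E\psi(\cdot-X),\qquad g_1=\E\psi(\cdot-Y),\qquad h_1=\E\psi(\cdot-Z)+\psi*\nu,
\]
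where $\nu$ has mass $O(\eps)$. By Proposition~\ref{prop:tilt}, $\E|X-Z|\leq\E|X-Y|\lesssim\eps^{1/2}$. Hence
\begin{equation}\label{eq:unif}
\|f_1-g_1\|_\infty+\|f_1-h_1\|_\infty\lesssim r^{-n-1}\eps^{1/2}=\beta^3.
\end{equation}
Consequently, if $f_1(x),f_1(y)\geq\beta/2$, then
\[
f_1((1-\lambda)x+\lambda y)\geq f_1(x)^{1-\lambda}g_1(y)^\lambda-O(\beta^3)\geq(1-O(\beta^2))f_1(x)^{1-\lambda}f_1(y)^\lambda.
\]
So Lemma~\ref{lem:hull} applies to $u=f_1$ in $B_{3R}$, with $\sigma=\beta$, $\delta\lesssim\beta^2$ and $k=\lceil\Lambda\rceil$. Here $k\delta\lesssim\beta^2$ and $3LR(1-\tau)^{k/2}\leq3LR\eps^{1/2}\lesssim\beta^3$. We obtain a compact convex set $D\subset B_{3R}$ and a log-concave function $\ell$ vanishing outside $D$. Together with \eqref{eq:unif}, the lemma gives
\begin{equation}\label{eq:ratio}
\beta\leq\ell\lesssim r^{-n}\qquad\text{and}\qquad f_1,g_1,h_1=(1+O(\beta^2))\,\ell\qquad\text{on }D.
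\end{equation}
In particular, the oscillation of $\log\ell$ on $D$ is $O(1)$. Outside $D$ we have $f_1<\beta$, so $\int_Df_1\geq1-\beta|B_{3R}|$. By \eqref{eq:ratio},
\begin{equation}\label{eq:mass}
\int_Df_1,\ \int_Dg_1,\ \int\ell\ =\ 1+O(\beta).
\end{equation}

\medskip
\noindent\textbf{$\bullet$ Step 3: The function $\ell$ is almost constant on most small balls.}
The number $\int_Df_1$ is an average of the integrals of $f_0$ over translates of $D$, and similarly for $g_1$. So $D$ is heavy, by \eqref{eq:mass} and \eqref{eq:trunc}. By Theorem~\ref{thm:John} and \eqref{eq:heavy}, $D$ contains an ellipsoid of volume at least $|B_1|/(2n^n)$. Its semiaxes are at most $3R$, hence at least $d=(3R)^{1-n}/(2n^n)$. Thus $D$ contains a ball $B(x_*,d)$, with $1/d\lesssim1$.

Let $D'=(1-\beta)D+\beta x_*$. Since $\log\ell$ is concave with oscillation $O(1)$ on $D$, we have $\ell((1-\beta)x+\beta x_*)\geq(1-O(\beta))\ell(x)$ for $x\in D$. Integrating over $D$ and changing variables,
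\begin{equation}\label{eq:inner}
\int_{D'}\ell\geq1-O(\beta).
\end{equation}

Let $s=\beta^3$ and $x\in D'$. By convexity, $B(x,2s)\subset B(x,\beta d)\subset D$. For $|v|=\beta d$ and $0<t\leq1$, concavity gives
\[
t\log\frac{\ell(x+v)}{\ell(x)}\leq\log\frac{\ell(x+tv)}{\ell(x)}\leq t\log\frac{\ell(x)}{\ell(x-v)}.
\]
The outer terms are $O(t)$. Taking $t\leq2s/(\beta d)\lesssim\beta^2$ and using \eqref{eq:ratio}, we get
\begin{equation}\label{eq:flat}
\ell,f_1,g_1,h_1=(1+O(\beta^2))\,\ell(x)\qquad\text{on }B(x,2s).
\end{equation}

\medskip
\noindent\textbf{$\bullet$ Step 4: Removing the mollification.}
Fix $x\in D'$ and a ball $B(z,t)\subset B(x,s)$ with $t\geq\tau^2s/3$. Then $r/t\lesssim\beta^2$. Since $\psi$ is a probability density supported in $B_r$,
\[
\int_{B(z,t-r)}f_1\leq\int_{B(z,t)}f_0\leq\int_{B(z,t+r)}f_1,
\]
and likewise for $g_0$ and $h_0$. By \eqref{eq:flat}, the averages of $f_0,g_0,h_0$ over $B(z,t)$ are therefore $(1+O(\beta^2))\ell(x)$. So Proposition~\ref{prop:local} applies, with some $\eta\lesssim\beta$, to the triple $(f_0,g_0,h_0)(x+s\,\cdot)/\ell(x)$. Using \eqref{eq:flat} once more and letting $x$ vary, we find that
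\[
f_0,g_0\leq(1+O(\beta))\,\ell\qquad\text{on }D'+B_s.
\]
As $r\leq s$, \eqref{eq:ratio} and \eqref{eq:inner} give $\int_{D'+B_s}f_0\geq\int_{D'}f_1\geq1-O(\beta)$. Hence $\int(f_0-\ell)_+\lesssim\beta$, and by \eqref{eq:mass},
\[
\|f_0-\ell\|_1=2\int(f_0-\ell)_++\int\ell-1\lesssim\beta.
\]
The same holds for $g_0$, so \eqref{eq:trunc} yields $\|f-\ell\|_1+\|g-\ell\|_1\lesssim\beta$. Finally, \eqref{eq:adm} with $x=y$ shows that $h\geq\min\{f,g\}$, whence
\[
\|h-\ell\|_1=2\int(\ell-h)_++\int h-\int\ell\leq2\|f-\ell\|_1+2\|g-\ell\|_1+O(\beta)\lesssim\beta.
\]
Thus, in the present coordinates, $\tilde h=\ell$ and $w=0$ make the left side of \eqref{eq:main} $O(\beta)$, as required.
\end{proof}

\end{document}
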